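\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of the central limit theorem for\\[1mm] Sudler products and Birkhoff sums}}

\vspace{6mm}

{\footnotesize \textbf{Keywords:} Sudler product, badly approximable number, temporal limit theorem, Stein's method}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 11K60, 37A50, 37E10, 60F05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Borda proved that for $\alpha=[0;a,a,\ldots]$ and a random $N\in[1,M]$, the logarithm of the Sudler product $\prod_{n=1}^N|2\sin(\pi n\alpha)|$ and the sum $\sum_{n=1}^N(\{n\alpha\}-1/2)$ are jointly asymptotically Gaussian. We give a short proof, based on summation by parts along the convergent denominators of $\alpha$. It uses no digit expansions, Markov chains or approximation by independent variables. The proof applies to all quadratic irrationals, and with a suitable normalization to all badly approximable ones. The error term is $O((\log M)^{-1/4})$ for convex sets, and has the conjectured order $O((\log M)^{-1/2})$ for each coordinate. The concentration of Sudler products around $N^{1/2}$ and the central limit theorem for functions of bounded variation follow from the same estimates.
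\end{abstract}

\section{Introduction}

Given an irrational $\alpha$, consider the Sudler product and the sum of fractional parts
\[ P_N(\alpha):=\prod_{n=1}^N|2\sin(\pi n\alpha)|, \qquad S_N(\alpha):=\sum_{n=1}^N(\{n\alpha\}-1/2). \]
With $e(x)=e^{2\pi ix}$ and the principal branch of the logarithm, they form a single Birkhoff sum for the rotation by $\alpha$:
\begin{equation}\label{complexsum}
\log P_N(\alpha)+i\pi S_N(\alpha)=\sum_{n=1}^N\log(1-e(n\alpha)).
\end{equation}
This paper is about the distribution of \eqref{complexsum} when $N$ is drawn at random from $[1,M]$. We assume that $\alpha$ is badly approximable, that is, $\inf_{n\ge1}n\|n\alpha\|>0$, where $\|x\|$ is the distance from $x$ to $\mathbb{Z}$. All quadratic irrationals have this property. Our aim is a simple proof of the main results of Borda \cite{BO} for such $\alpha$. The first of these says that $P_N(\alpha)$ is usually close to $N^{1/2}$.

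\begin{thm}[Borda {\cite[Theorem 1]{BO}}]\label{concentration}
If $\alpha$ is badly approximable, then for all $M\ge1$ and $t>0$,
\[ \frac1M\left|\left\{1\le N\le M\,:\,\left|\log P_N(\alpha)-\tfrac12\log N\right|\le t\sqrt{\log 2N}\right\}\right|=1-O(t^{-2}), \]
where the implied constant depends only on $\alpha$. Consequently, if $t_N\to\infty$, then the inequality $|\log P_N(\alpha)-\frac12\log N|\le t_N\sqrt{\log N}$ holds on a set of asymptotic density $1$.
\end{thm}

The fluctuations on this scale are Gaussian. The natural centering and scaling terms are
\[ E_N:=\frac1N\sum_{n=1}^NS_n(\alpha)\qquad\textrm{and}\qquad\sigma_N^2:=\sum_{m=1}^N\frac{1}{8\pi^2m^2\|m\alpha\|^2}. \]
For a quadratic irrational $\alpha=[a_0;a_1,a_2,\ldots]$ with convergent denominators $q_k$, these were evaluated by Beck \cite[Chapter 2 and Proposition 3.2]{BE}:
\begin{equation}\label{constants}
E_N=E(\alpha)\log N+O(1),\qquad\sigma_N^2=\sigma(\alpha)^2\log N+O(1),
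\end{equation}
where $E(\alpha)=\lim_{k\to\infty}(12\log q_k)^{-1}\sum_{\ell=1}^k(-1)^\ell a_\ell$ and $\sigma(\alpha)>0$. The constants $E(\alpha)$ and $\sigma(\alpha)$ in \cite{BO} are the same ones. We use \eqref{constants} only to express the normalization in terms of them. Let $\Phi$ denote the standard Gaussian measure on $\R$ or $\R^2$.

\begin{thm}\label{CLT}
If $\alpha$ is a quadratic irrational, then for all $M\ge3$ and all convex $C\subseteq\R^2$,
\begin{multline*}
\frac1M\bigg|\bigg\{2\le N\le M\,:\,\bigg(\frac{\log P_N(\alpha)-\frac12\log N}{\sigma(\alpha)\sqrt{\log N}},\ \frac{S_N(\alpha)-E(\alpha)\log N}{(\sigma(\alpha)/\pi)\sqrt{\log N}}\bigg)\in C\bigg\}\bigg|\\
=\Phi(C)+O\left((\log M)^{-1/4}\right).
\end{multline*}
When $C$ is a half-plane, the error is $O((\log M)^{-1/2})$. Both claims hold for every badly approximable $\alpha$ with $E_N$ in place of $E(\alpha)\log N$ and $\sigma_N$ in place of $\sigma(\alpha)\sqrt{\log N}$. The implied constants depend only on $\alpha$.
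\end{thm}

\noindent Borda's central limit theorem \cite[Theorems 2 and 4]{BO} is the case $\alpha=[0;a,a,\ldots]$, with the larger error $O((\log M)^{-1/6}(\log\log M)^2)$. The second coordinate alone had been treated by Beck \cite{BE} for all quadratic irrationals, with error $O((\log M)^{-1/10}\log\log M)$. It is conjectured in \cite{BO} that the joint result extends to all quadratic irrationals, and that the error is $O((\log M)^{-1/2})$. Theorem \ref{CLT} confirms the first conjecture, and the second for half-planes. We do not obtain this rate for general convex sets.

The method also applies to $S_N(\alpha,f):=\sum_{n=1}^Nf(n\alpha)$ with $f$ of bounded variation. Put
\[ A_M=\frac1M\sum_{N=1}^MS_N(\alpha,f),\qquad B_M^2=\frac1M\sum_{N=1}^M(S_N(\alpha,f)-A_M)^2. \]

\begin{thm}\label{BV}
Suppose that $\alpha$ is badly approximable, and that $f:\R\to\R$ is $1$-periodic with mean zero and finite total variation $V(f)$ on $[0,1]$. If $M\ge3$ and $B_M>0$, then for all $t\in\R$,
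\[ \frac1M\left|\left\{1\le N\le M\,:\,\frac{S_N(\alpha,f)-A_M}{B_M}\le t\right\}\right|=\Phi((-\infty,t])+O\left(\frac{V(f)^2\sqrt{\log M}}{B_M^2}\right), \]
where the implied constant depends only on $\alpha$.
\end{thm}

\noindent The error is at most $1$, so it is also $O(V(f)(\log M)^{1/4}/B_M)$. Thus Theorem \ref{BV} contains \cite[Theorem 6]{BO}, where $\alpha=[0;a,a,\ldots]$ and the error is $O(V(f)(\log M)^{1/3}(\log\log M)^2/B_M)$. The other topics of \cite{BO}, such as finer variance estimates and unbounded partial quotients, are not considered here.

The proof in \cite{BO} follows Beck's. It estimates double Diophantine sums, couples the Ostrowski digits of $N$ to a Markov chain, splits the Fourier series into blocks, and replaces the blocks by independent variables using $\psi$-mixing and a theorem of Berkes and Philipp. The multidimensional Berry--Esseen theorem then finishes the proof. For step functions, there are also proofs of temporal limit theorems by renormalization and Markov chains, due to Avila, Dolgopyat, Duryev and Sarig \cite{ADDS}, Bromberg and Ulcigrai \cite{BU}, and Dolgopyat and Sarig \cite{DS1,DS2}.

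From Beck and Borda we keep only the first step, which writes the Birkhoff sum as $G(N\alpha)-G(0)$ plus a small error, with a trigonometric polynomial $G$. We then verify directly that $G(N\alpha)$ approximately satisfies the Gaussian integration by parts formula. The tool is the difference operator $\Delta_k$ associated with the shift $N\mapsto N+q_k$. The role of independence is taken over by one short estimate: $\Delta_j\Delta_kG$ is exponentially small in $|j-k|$.

The probabilistic ideas are borrowed from Stein's method \cite{ST}. Inverting a Laplacian in order to integrate by parts is the approach of Nourdin and Peccati \cite{NP}. Bounding the resulting error by second derivatives is the idea of Chatterjee's second order Poincar\'e inequalities \cite{CH}; see \cite{LPS} for a version with difference operators. The smoothing argument for convex sets is standard, cf.\ G\"otze \cite{GO}, and the monotonicity argument for half-lines is due to Shao and Zhang \cite{SZ}. Weak dependence between Birkhoff sums of lengths $q_j$ and $q_k$ was exploited, in the form of decorrelation inequalities, in the spatial limit theorems of Huveneers \cite{HU} and Conze and Le Borgne \cite{CL}. What seems to be new is the use of the shifts by $q_k$ to run Stein's method.

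Theorem \ref{concentration} is proved in Section \ref{polysection}, Theorem \ref{CLT} in Section \ref{CLTsection}, and Theorem \ref{BV} in Section \ref{BVsection}.

\section{Distribution of Sudler products}

Fix $\alpha$ and $0<c<1$ such that $\|n\alpha\|\ge c/|n|$ for all $n\neq0$, and let $M\ge2$ be an integer. Implied constants may depend on $\alpha$. We write $\|u\|_r$ for the $L^r[0,1]$ norm of a $1$-periodic function, $\int u$ for its mean, and $\widehat u(m)$ for its Fourier coefficients.

When $n$ runs over an interval of length $Q$, the points $n\alpha$ are at least $c/Q$ apart modulo $1$. In particular,
\begin{equation}\label{squaresum}
\sum_{n=1}^M\frac{1}{\|n\alpha\|^2}\ll M^2.
\end{equation}
The convergent denominators $1=q_0\le q_1<q_2<\cdots$ satisfy
\begin{equation}\label{convergents}
q_{k+2}\ge2q_k\qquad\textrm{and}\qquad c/q_k\le\|q_k\alpha\|<1/q_{k+1},
\end{equation}
so $\asymp\log M$ of them lie in $[1,M]$, and each of these contributes $\gg1$ to $\sigma_M^2$. By \eqref{squaresum}, the terms $M/2<m\le M$ contribute $O(1)$ in total. Hence
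\begin{equation}\label{sigma}
\sigma_M^2\asymp\log M,\qquad\textrm{and}\qquad\sigma_N^2=\sigma_M^2+O(1)\quad\textrm{for }M/2<N\le M.
\end{equation}

\subsection{Approximation by a trigonometric polynomial}\label{polysection}

We pass from sums over $N$ to integrals by the large sieve, and include Gallagher's proof \cite{GA}.

\begin{lem}\label{sieve}
Let $Q\ge1$. If $u$ is a trigonometric polynomial of degree at most $Q$, and $I$ is a set of at most $Q$ consecutive integers, then $\sum_{N\in I}|u(N\alpha)|^2\ll Q\|u\|_2^2$.
\end{lem}

\begin{proof}
The arcs $\gamma_N$ of length $c/Q$ centered at $N\alpha$, $N\in I$, do not overlap, and $|u(N\alpha)|^2\le\int_{\gamma_N}((Q/c)|u|^2+2|uu'|)$. Sum over $N$, and use $\|u'\|_2\le2\pi Q\|u\|_2$.
\end{proof}

For a trigonometric polynomial $p$ of mean zero, summing geometric series gives
\begin{equation}\label{coboundary}
\sum_{n=1}^Np(n\alpha)=G(N\alpha)-G(0),\qquad\textrm{where}\quad G(x)=\sum_{m\neq0}\frac{\widehat p(m)}{1-e(-m\alpha)}\,e(mx).
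\end{equation}

\begin{lem}\label{truncation}
Define $G$ by \eqref{coboundary} with $p(x)=-\sum_{m=1}^M(1/m-m/M^2)e(mx)$. Then
\[ \log P_N(\alpha)+i\pi S_N(\alpha)=G(N\alpha)-G(0)+O(1),\qquad1\le N\le M, \]
and $\re G(0)=-\frac12\log M+O(1)$. The functions $\re G$ and $\im G$ are orthogonal and have the same $L^2$ norm $s$, which satisfies $s^2=\sigma_M^2+O(1)$.
\end{lem}

\begin{proof}
For $x\notin\mathbb{Z}$ we have $p(x)-\log(1-e(x))=\sum_mw_me(mx)$, where $w_m=\min\{m/M^2,1/m\}$ for $m\ge1$, and $w_m=0$ otherwise. The difference $w_m-w_{m-1}$ equals $0$ for $m\le0$, equals $M^{-2}$ for $1\le m\le M$, and equals $-1/(m(m-1))$ for $m>M$. This sequence has total variation at most $4/M^2$, so two summations by parts give
\[ |p(x)-\log(1-e(x))|\le\frac{4}{M^2|1-e(x)|^2}\ll\frac{1}{M^2\|x\|^2}. \]
The first claim now follows from \eqref{complexsum}, \eqref{squaresum} and \eqref{coboundary}. The second holds because $1/(1-e(-m\alpha))$ has real part $1/2$. Since $G$ has only positive frequencies, $\int G^2=0$, which means that $\re G$ and $\im G$ are orthogonal and of equal norm. Finally,
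\[ s^2=\frac12\|G\|_2^2=\sum_{m=1}^M\frac{(1-m^2/M^2)^2}{8m^2\sin^2(\pi m\alpha)}=\sigma_M^2+O(1) \]
by \eqref{squaresum} and $1/\sin^2(\pi x)=1/(\pi\|x\|)^2+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{concentration}]
For $M/2<N\le M$, Lemma \ref{truncation} gives $\log P_N(\alpha)-\frac12\log N=\re G(N\alpha)+O(1)$. By Lemma \ref{sieve} and \eqref{sigma}, the squares of these numbers have sum $\ll M\log M$. Adding up dyadic ranges, we get
\[ \sum_{N=1}^M\frac{(\log P_N(\alpha)-\frac12\log N)^2}{\log2N}\ll M, \]
and Chebyshev's inequality yields the first claim. It follows that the exceptional set in the second claim has upper density $O(t^{-2})$ for every $t>0$.
\end{proof}

\subsection{Central limit theorem for badly approximable irrationals}\label{CLTsection}

Call a real trigonometric polynomial $g$ \emph{admissible} if it has mean zero, its degree is at most $M$, and
\[ |\widehat g(m)|\ll\frac{1}{|m|\cdot\|m\alpha\|},\qquad m\neq0. \]
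The functions $\re G$ and $\im G$ in Lemma \ref{truncation} are examples. Theorems \ref{CLT} and \ref{BV} both come from the following result. Its last part is not needed for the first claim of Theorem \ref{CLT}.

\begin{prop}\label{main}
Let $d\in\{1,2\}$, and let the coordinates of $G=(G_1,\ldots,G_d)$ be admissible, mutually orthogonal, and of the same $L^2$ norm $s>0$. Choose $N$ uniformly from a set $J$ of consecutive integers with $M/2\le|J|\le M$, and put
\[ W=\frac{G(N\alpha)}{s},\qquad\delta=\frac{\sqrt{\log M}}{s^2},\qquad\eta=\frac{\log M}{s^3}. \]
\begin{enumerate}
\item[(i)] We have $\E W_a=O(\delta)$ and $\E W_a^2=1+O(\delta)$ for $1\le a\le d$.
\item[(ii)] We have $\Pr(W\in C)=\Phi(C)+O(\sqrt\eta)$ for all convex $C\subseteq\R^d$.
\item[(iii)] If $d=1$, then $\Pr(W\le t)=\Phi((-\infty,t])+O(\delta)$ for all $t\in\R$.
\end{enumerate}
\end{prop}

\noindent In the proof we identify a $1$-periodic function $u$ with the random variable $u(N\alpha)$. Thus $W=G/s$, and $\E u=|J|^{-1}\sum_{N\in J}u(N\alpha)$.

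\subsubsection{Differences along the convergent denominators}

Define $K$ by $q_K\le2M<q_{K+1}$, so that $K+1\ll\log M$. Sums over $k$ always run over $0\le k\le K$. For $j\ge0$, let
\[ \Delta_ju(x)=u(x+q_j\alpha)-u(x),\qquad\Delta_j^*u(x)=u(x-q_j\alpha)-u(x). \]
These operators are adjoint to each other in $L^2$. They multiply $\widehat u(m)$ by $\lambda_j(m):=e(mq_j\alpha)-1$ and by its conjugate, respectively.

Call a sequence $u_0,\ldots,u_K$ of real trigonometric polynomials of degree $\ll M$ \emph{localized} if for every $2\le r<\infty$,
\[ \|u_k\|_r\ll1\qquad\textrm{and}\qquad\|\Delta_ju_k\|_r\ll\rho^{|j-k|}\qquad(j\ge0,\ 0\le k\le K), \]
where $\rho<1$ and the implied constants depend only on $\alpha$ and $r$. This property is preserved by translating the terms and by termwise addition. It is also preserved by termwise multiplication, by H\"older's inequality and the product rule $\Delta_j(uv)=u\,\Delta_jv+v(\cdot+q_j\alpha)\,\Delta_ju$.

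\begin{lem}\label{localized}
Let $g$ be admissible.
\begin{enumerate}
\item[(a)] The sequence $(\Delta_kg)$ is localized.
\item[(b)] We have $g=\sum_k\Delta_k^*u_k$ with a localized sequence $(u_k)$.
\item[(c)] The sum $T$ of any localized sequence satisfies $\E|T-\int T|\ll\|T-\int T\|_2\ll\sqrt{\log M}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{convergents},
\[ |\lambda_k(m)|\ll\min\{1,\,q_k\|m\alpha\|,\,|m|/q_k\}\ll\min\{1,\,q_k\|m\alpha\|\}\cdot\min\{1,\,|m|/q_k\}, \]
where the second step holds because the product of $q_k\|m\alpha\|$ and $|m|/q_k$ is at least $c$. Hence for any $0\le j\le k$, the $m$th Fourier coefficient of $\Delta_j\Delta_kg$ is
\[ \ll b_m:=\frac{\min\{q_j,\,1/\|m\alpha\|\}}{\max\{|m|,\,q_k\}}, \]
and that of $\Delta_kg$ satisfies the same bound with $j=k$. Let $r'=r/(r-1)>1$. On each block $\ell q_j<m\le(\ell+1)q_j$ the points $m\alpha$ are $c/q_j$ apart, so the $r'$th powers of the numerators have sum $\ll q_j^{r'}$. Therefore
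\[ \sum_{m\neq0}b_m^{r'}\ll\sum_{\ell=0}^\infty\max\{\ell,\,q_k/q_j\}^{-r'}\ll(q_j/q_k)^{r'-1}. \]
The Hausdorff--Young inequality $\|u\|_r\le(\sum_m|\widehat u(m)|^{r'})^{1/r'}$ now gives $\|\Delta_kg\|_r\ll1$ and $\|\Delta_j\Delta_kg\|_r\ll(q_j/q_k)^{1/r}\ll2^{-|j-k|/(2r)}$. The case $j>k$ follows since $\Delta_j$ and $\Delta_k$ commute.

(b) If $q_j\le2|m|<q_{j+1}$, then $c/2\le|m|\cdot\|q_j\alpha\|<1/2$ by \eqref{convergents}, and so $|\lambda_j(m)|\gg1$. Every $m\neq0$ has such an index $j$, and $j\le K$ when $|m|\le M$. Thus the polynomial $H$ with coefficients $\widehat g(m)/\sum_k|\lambda_k(m)|^2$, $0<|m|\le M$, is admissible. As $g=\sum_k\Delta_k^*\Delta_kH$, we can take $u_k=\Delta_kH$.

(c) The first inequality follows from Lemma \ref{sieve}. We have just seen that $\sum_{j\ge0}|\lambda_j(m)|^2\gg1$ for all $m\neq0$, so by Parseval's identity,
\[ \Big\|T-\int T\Big\|_2^2\ll\sum_{j\ge0}\|\Delta_jT\|_2^2\ll\sum_{j\ge0}\Big(\sum_k\rho^{|j-k|}\Big)^2\ll K+1\ll\log M.\qedhere \]
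\end{proof}

\noindent Parts (b) and (c) show that $s\ll\sqrt{\log M}$, and hence
\begin{equation}\label{order}
1/s\ll\delta\ll\eta.
\end{equation}

\subsubsection{Summation by parts}

Most $q_k$ are much smaller than $|J|$, so $\Delta_k$ and $\Delta_k^*$ are almost adjoint with respect to $\E$ as well.

\begin{lem}\label{parts}
If $(u_k)$ is localized, and $v$ is a $1$-periodic function with $|v|\ll1+|W|$ everywhere, then
\[ \sum_k\E(v\,\Delta_k^*u_k)=\sum_k\E(u_k\,\Delta_kv)+O(1). \]
\end{lem}

\begin{proof}
We have $u_k\Delta_kv-v\Delta_k^*u_k=\Delta_ky_k$ with $y_k(x)=u_k(x-q_k\alpha)v(x)$. In the sum of $\Delta_ky_k(N\alpha)$ over $J$, only the terms $\pm y_k(N\alpha)$ with $N$ in the symmetric difference of $J$ and $J+q_k$ survive. This set consists of two intervals $I$ with $|I|\le q_k$. By H\"older's inequality, and Lemma \ref{sieve} applied to $u_k^2$ and to the coordinates of $W$,
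\[ \sum_{N\in I}|y_k(N\alpha)|\le q_k^{1/4}\Big(\sum_{N\in I-q_k}|u_k(N\alpha)|^4\Big)^{1/4}\Big(\sum_{N\in I}|v(N\alpha)|^2\Big)^{1/2}\ll q_k^{1/4}M^{3/4}. \]
The total error is thus $\ll\sum_k(q_k/M)^{1/4}\ll1$.
\end{proof}

Fix $1\le a\le d$, and write $G_a=\sum_k\Delta_k^*u_k$ as in Lemma \ref{localized}(b). Let $\phi:\R^d\to\R$ satisfy $|\phi(w)|\ll1+|w|$ and $|\nabla\phi|\ll1$, and put
\[ R_k=\Delta_k(\phi(W))-\nabla\phi(W)\cdot\Delta_kW,\qquad T_b=\sum_ku_k\,\Delta_kG_b. \]
Lemma \ref{parts} with $v=\phi(W)$ gives
\[ \E(G_a\phi(W))=\frac1s\sum_{b=1}^d\E(T_b\,\partial_b\phi(W))+\sum_k\E(u_kR_k)+O(1). \]
Here $T_b$ is the sum of a localized sequence, and $\int T_b=\int G_aG_b$ equals $s^2$ if $b=a$ and $0$ otherwise. By Lemma \ref{localized}(c), replacing $T_b$ by its mean changes the right hand side by $O(\sqrt{\log M}/s)$. Dividing by $s$ and using \eqref{order}, we arrive at our main formula:
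\begin{equation}\label{stein}
\E\big(W_a\phi(W)-\partial_a\phi(W)\big)=\frac1s\sum_k\E(u_kR_k)+O(\delta).
\end{equation}
Only the boundedness of $\nabla\phi$ was used. At a point where $\phi$ is not differentiable, we may therefore give $\nabla\phi$ any bounded value.

\subsubsection{Approximation by a Gaussian}

For a convex set $C$ and $\varepsilon>0$, let $C^{\varepsilon}$ be the closed $\varepsilon$-neighborhood of $C$, and let $C^{-\varepsilon}$ be the set of points whose closed $\varepsilon$-neighborhood lies in $C$. Both sets are convex, and it is classical \cite[Section 3]{BRR} that uniformly in $C$,
\begin{equation}\label{shell}
\Phi(C^{\pm\varepsilon})=\Phi(C)+O(\varepsilon).
\end{equation}

\begin{proof}[Proof of Proposition \ref{main}]
(i) Take $\phi(w)=1$ and $\phi(w)=w_a$ in \eqref{stein}. In both cases $R_k=0$.

(ii) Let $\|\phi\|_{C^2}$ be the largest supremum norm of a partial derivative of $\phi$ of order $0$, $1$ or $2$. If $\|\phi\|_{C^2}\le1$, then $|R_k|\ll|\Delta_kG|^2/s^2$ by Taylor's formula. The sequence $(u_k|\Delta_kG|^2)$ is localized, so Lemma \ref{sieve} gives $\E|u_kR_k|\ll1/s^2$. By \eqref{order}, \eqref{stein} and homogeneity, every $\phi$ thus satisfies
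\begin{equation}\label{smoothstein}
\big|\E\big(W_a\phi(W)-\partial_a\phi(W)\big)\big|\ll\eta\,\|\phi\|_{C^2}.
\end{equation}

We may assume that $\varepsilon:=\sqrt\eta\le1$. Let $h:\R^d\to[0,1]$ be a smooth function whose partial derivatives of order at most $3$ are $O(\varepsilon^{-3})$. Let $Z$ be a standard Gaussian vector independent of $W$, and put $\phi_{a,t}(w)=\E(\partial_ah)(w\cos t+Z\sin t)$ for $0<t<\pi/2$. The chain rule and Gaussian integration by parts give
\[ \frac{\mathrm{d}}{\mathrm{d}t}\,\E h(W\cos t+Z\sin t)=-\sin t\,\sum_{a=1}^d\E\big(W_a\phi_{a,t}(W)-\partial_a\phi_{a,t}(W)\big). \]
Clearly $\|\phi_{a,t}\|_{C^2}\ll\varepsilon^{-3}$. Moving all derivatives from $h$ to the Gaussian density shows that also $\|\phi_{a,t}\|_{C^2}\ll(\sin t)^{-3}$. Hence by \eqref{smoothstein},
\[ |\E h(W)-\E h(Z)|\ll\eta\int_0^{\pi/2}\frac{t}{\max\{\varepsilon,t\}^3}\dd t\ll\frac\eta\varepsilon=\varepsilon. \]
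Apply this to the convolutions $h_\pm$ of the indicators of $C^{\pm\varepsilon}$ with a standard mollifier supported in the ball of radius $\varepsilon$. Since $\mathbf{1}_{C^{-2\varepsilon}}\le h_-\le\mathbf{1}_C\le h_+\le\mathbf{1}_{C^{2\varepsilon}}$, the claim follows from \eqref{shell}.

(iii) Let $\phi$ be the bounded, absolutely continuous solution of Stein's equation
\[ \phi'(w)-w\phi(w)=\mathbf{1}_{\{w\le t\}}-\Phi((-\infty,t]), \]
which also serves to define $\phi'(t)$. We need to show that the left hand side of \eqref{stein} is $O(\delta)$. It is elementary \cite[Lemma 2.3]{CGS} that $|\phi(w)|\le1$, $|w\phi(w)|\le1$, and that $w\phi(w)$ is increasing. Thus $\mu(w):=w\phi(w)+\mathbf{1}_{\{w>t\}}$ is bounded and increasing, and $|\phi'(w)-\phi'(z)|\le|\mu(w)-\mu(z)|$ for all $w,z$. Integrating this inequality gives $|R_k|\le\Delta_kW\cdot\Delta_k(\mu(W))$. Now $|u_k|\le1+u_k^2$, and the sequence $v_k:=(1+u_k^2)\Delta_kG$ is localized. By Lemma \ref{parts},
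\[ s\sum_k\E|u_kR_k|\le\sum_k\E\big(v_k\,\Delta_k(\mu(W))\big)=\E\Big(\mu(W)\sum_k\Delta_k^*v_k\Big)+O(1). \]
This is $O(\sqrt{\log M})$ by Lemma \ref{localized}(c), since $(\Delta_k^*v_k)$ is a localized sequence of mean zero functions. The right hand side of \eqref{stein} is therefore $O(\delta)$.
\end{proof}

\subsubsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
We may assume that $M$ is large. Take $G$ and $s$ from Lemma \ref{truncation}, and identify $\mathbb{C}$ with $\R^2$. Proposition \ref{main} applies, and by \eqref{sigma} each of $1/s$, $\delta$ and $\eta$ is $\asymp(\log M)^{-1/2}$.

Let $M/2<N\le M$. Lemma \ref{truncation} and Proposition \ref{main}(i) with $J=[1,N]$ show that
\[ \pi E_N=\frac1N\sum_{n=1}^N\im G(n\alpha)-\im G(0)+O(1)=-\im G(0)+O(1). \]
Using Lemma \ref{truncation} again, together with \eqref{sigma}, we get
\[ \left(\log P_N(\alpha)-\tfrac12\log N,\ \pi(S_N(\alpha)-E_N)\right)=G(N\alpha)+O(1),\qquad\sigma_N^2=s^2+O(1). \]
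For quadratic $\alpha$, the same holds with $E(\alpha)\log N$ and $\sigma(\alpha)^2\log N$ in place of $E_N$ and $\sigma_N^2$, by \eqref{constants}. With either normalization, the vector $X_N$ in the theorem thus satisfies
\[ X_N=\frac{G(N\alpha)+O(1)}{\sqrt{s^2+O(1)}}=W+O\left(\frac1s+\frac{|W|}{s^2}\right). \]

Now choose $N$ uniformly from $J=(M/2,M]$. As $\E|W|^2\ll1$, outside an event of probability $O(s^{-2})$ we have $|W|\le s$, and hence $|X_N-W|\le\varepsilon$ with some fixed $\varepsilon\ll1/s$. Proposition \ref{main}(ii) for the sets $C^{\pm\varepsilon}$ and \eqref{shell} give
\[ \Pr(X_N\in C)=\Phi(C)+O((\log M)^{-1/4}). \]
If $C$ is a half-plane with outer unit normal $\theta$, we apply part (iii) to $\theta\cdot G$ instead, and obtain the error $O((\log M)^{-1/2})$.

Finally, use these estimates with $M_i=\lfloor M/2^i\rfloor$ in place of $M$, for all $i\ge0$ such that $M_i\ge\sqrt M$. The integers in the intervals $(M_i/2,M_i]$ partition $[1,M]$, apart from at most $\sqrt M$ of its elements. Since $\log M_i\asymp\log M$, the theorem follows by summation.
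\end{proof}

\section{Distribution of Birkhoff sums}\label{BVsection}

For functions of bounded variation, we only need a substitute for Lemma \ref{truncation}.

\begin{proof}[Proof of Theorem \ref{BV}]
Normalize $f$ so that $V(f)=1$. Let $\kappa$ be the Jackson kernel, that is, the multiple of $(\sin(\pi\lceil M/2\rceil y)/\sin(\pi y))^4$ with mean $1$. It has degree at most $M$, and $\int_0^1\|y\|\kappa(y)\dd y\ll1/M$. For any $y$, the closed arcs of length $\|y\|$ joining $n\alpha-y$ to $n\alpha$, $1\le n\le M$, cover each point of the circle $\ll1+M\|y\|$ times. Hence $\sum_{n=1}^M|f(n\alpha)-f(n\alpha-y)|\ll1+M\|y\|$. Integrating against $\kappa$, we see that $p=f*\kappa$ satisfies $\sum_{n=1}^M|f(n\alpha)-p(n\alpha)|\ll1$. With $G$ as in \eqref{coboundary}, this means that
\[ S_N(\alpha,f)=G(N\alpha)-G(0)+O(1),\qquad1\le N\le M. \]
Since $|\widehat p(m)|\le|\widehat f(m)|\ll1/|m|$, the polynomial $G$ is admissible. Let $s=\|G\|_2$. Lemma \ref{sieve} gives $B_M\ll s+1$.

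The claim is trivial unless $\sqrt{\log M}/B_M^2$ is less than a small constant depending on $\alpha$. In that case $s\gg B_M$, and $\delta\ll\sqrt{\log M}/B_M^2$ is small. Proposition \ref{main}(i) with $J=[1,M]$ and \eqref{order} show that $A_M=-G(0)+O(s\delta)$ and $B_M=\beta s$ with $\beta=1+O(\delta)$. Therefore
\[ \frac{S_N(\alpha,f)-A_M}{B_M}=\frac{W+O(\delta)}{\beta}. \]
By Proposition \ref{main}(iii), this is at most $t$ with probability $\Phi((-\infty,\beta t])+O(\delta)$, which equals $\Phi((-\infty,t])+O(\delta)$ uniformly in $t$.
\end{proof}

\end{document}
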